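\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pols}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\weak}{\xrightarrow{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Disc}{Disc}

\title{Subordination in finite free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
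We construct subordination functions for the finite free additive and multiplicative convolutions of real-rooted polynomials. They are explicit rational self-maps of the upper half-plane, and the algebraic relation between the two subordination functions of free probability holds for them exactly, in every degree $d$. The subordination equations hold up to an explicit remainder of order $1/d$, with absolute constants and no moment assumptions.

As $d\to\infty$ these functions converge to those of Voiculescu and Biane, and the Jacobian of the roots of $p\boxplus_dq$ converges to Biane's Markov kernel. In the bulk we prove this down to the scale $1/d$ of the root spacing, which gives a delocalization bound for the Jacobian. The main tool is a quantitative form of Grace's apolarity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the finite free convolutions of two polynomials $p(x)=\prod_{i=1}^d(x-a_i)$ and $q(x)=\prod_{j=1}^d(x-b_j)$, which are given by
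\begin{equation}\label{eq:conv}
[p\boxplus_dq](z)=\frac1{d!}\sum_{\pi\in S_d}\prod_{i=1}^d(z-a_i-b_{\pi(i)}),\qquad
[p\boxtimes_dq](z)=\frac1{d!}\sum_{\pi\in S_d}\prod_{i=1}^d(z-a_ib_{\pi(i)}).
\end{equation}
These operations go back to Walsh and Szeg\H{o}. Marcus, Spielman and Srivastava \cite{MSS} identified them with expected characteristic polynomials, and for large $d$ they approximate the free convolutions $\boxplus$ and $\boxtimes$ \cite{Mar,AP,AGP,Fuj}.

One aim of finite free probability is to find the tools of free probability already at finite $d$. This has been done for the $R$-transform \cite{Mar}, for cumulants \cite{AP} and, by Arizmendi, Fujie, Perales and Ueda, for the $S$-transform \cite{AFPU}. The tool behind most of the modern analytic theory of free convolution, however, is \emph{subordination} \cite{Voi,Bia}. Unlike the $R$- and $S$-transforms, it is defined on the whole upper half-plane $\C^+$, and it describes how each summand sits inside the sum. To our knowledge no finite counterpart has been given. We provide one here.

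\subsection{Subordination functions}

Write $G_\mu$ for the Cauchy transform of $\mu$ and $F_\mu=1/G_\mu$. For probability measures $\mu,\nu$ on $\R$ there are analytic maps $\omega_j^{\mu,\nu}:\C^+\to\C^+$ with
\begin{equation}\label{eq:free}
F_{\mu\boxplus\nu}(z)=F_\mu(\omega_1^{\mu,\nu}(z))=F_\nu(\omega_2^{\mu,\nu}(z))=\omega_1^{\mu,\nu}(z)+\omega_2^{\mu,\nu}(z)-z.
\end{equation}
For $a\in\R$, the function $1/(\omega_1^{\mu,\nu}-a)$ is the Cauchy transform of a probability measure $k_a$. This is \emph{Biane's kernel}, the law of the sum given that the first summand equals $a$.

For a polynomial $p$ of degree $d$ we put $G_p=p'/(dp)$, $F_p=1/G_p$ and $p^\flat(x)=xp'(x)-dp(x)$.

\begin{definition}
Let $p,q\in\pols_d(\R)$ and $h=p\boxplus_dq$. The \emph{finite subordination functions} are
\[
\omega_1(z):=z-\frac{[p\boxplus_dq^\flat](z)}{h'(z)},\qquad
\omega_2(z):=z-\frac{[p^\flat\boxplus_dq](z)}{h'(z)}.
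\]
The \emph{finite Biane kernel} $(\kappa_i)_{i=1}^d$ is given by $G_{\kappa_i}(z):=-\partial_{a_i}\log h(z)$.
\end{definition}

Each $\kappa_i$ is a probability measure on the roots of $h$, and at a simple root $\lambda$ its mass is $\partial\lambda/\partial a_i$. Our first result says that the structural half of the subordination theorem holds with no error.

\begin{theorem}\label{thm:exact}
Let $p,q\in\pols_d(\R)$ and $h=p\boxplus_dq$. There are probability measures $\rho_1,\rho_2$, each with at most $d$ atoms, such that $\omega_j=F_{\rho_j}$. In particular $\im\omega_j(z)\ge\im z$ on $\C^+$. Moreover,
\begin{equation}\label{eq:sum}
\omega_1(z)+\omega_2(z)=z+F_h(z).
\end{equation}
\end{theorem}

The remaining equations in \eqref{eq:free} acquire an error of order $1/d$, and this order is sharp (Example \ref{ex:sharp}). We control the error for every pair of polynomials and for each root separately.

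\begin{theorem}\label{thm:equations}
Let $p,q\in\pols_d(\R)$, $h=p\boxplus_dq$ and $z\in\C^+$. Put $\eta=\im z$ and $N=d\eta|G_h(z)|$, and define $\eps_i$ by
\[
G_{\kappa_i}(z)=\frac{1-\eps_i}{\omega_1(z)-a_i},\qquad i=1,\dots,d.
\]
\begin{enumerate}
\item If $N>2$, then
\[
\frac1d\sum_{i=1}^d|\eps_i|\le\frac2{N-2}\qquad\text{and}\qquad|G_h(z)-G_p(\omega_1(z))|\le\frac{2}{(N-2)\im\omega_1(z)}.
\]
\item If the roots of $p$ lie in an interval of length $D$, then
\[
|\eps_i|\le\frac{D\,|\im G_{\kappa_i}(z)|}{N}\qquad\text{and}\qquad|G_h(z)-G_p(\omega_1(z))|\le\frac{D}{d\eta\,\im\omega_1(z)}.
\]
\end{enumerate}
The same holds for $q$ and $\omega_2$.
\end{theorem}

This leads to the limit theorem. We call a compact interval $I$ \emph{regular} for $(\mu,\nu)$ if the functions $\omega_j^{\mu,\nu}$ extend continuously to $I+i[0,1]$ with values in $\C^+$, and
\[
\bigl(F_\mu'(\omega_1^{\mu,\nu})-1\bigr)\bigl(F_\nu'(\omega_2^{\mu,\nu})-1\bigr)\ne1\qquad\text{on }I+i[0,1].
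\]
This is the usual stability condition in the bulk of $\mu\boxplus\nu$, see \cite{BES16}.

\begin{theorem}\label{thm:limit}
Let $p_d,q_d\in\pols_d(\R)$ satisfy $\meas{p_d}\weak\mu$ and $\meas{q_d}\weak\nu$, where $\mu,\nu\in\MM(\R)$ are arbitrary. Let $\omega_j^{(d)}$, $\kappa_i^{(d)}$ and $a_i^{(d)}$ be the objects attached to $(p_d,q_d)$.
\begin{enumerate}
\item $\omega_j^{(d)}\to\omega_j^{\mu,\nu}$ locally uniformly on $\C^+$. If $a_{i_d}^{(d)}\to a\in\R$, then $\kappa_{i_d}^{(d)}\weak k_a$.
\item Suppose that all roots lie in a fixed compact set and that $I$ is regular. Let $\widehat\omega_j$ be the free subordination functions of $(\meas{p_d},\meas{q_d})$. There is a constant $C$ such that for all large $d$, all $i$, and all $z=x+i\eta$ with $x\in I$ and $C/d\le\eta\le1$,
\[
|\omega_j^{(d)}(z)-\widehat\omega_j(z)|\le\frac C{d\eta},\qquad
\Bigl|G_{\kappa_i^{(d)}}(z)-\frac1{\widehat\omega_1(z)-a_i^{(d)}}\Bigr|\le\frac C{d\eta}.
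\]
Moreover, $0\le\partial\lambda/\partial a_i\le C/d$ for every simple root $\lambda\in I$ of $p_d\boxplus_dq_d$.
\end{enumerate}
\end{theorem}

For a sum of Hermitian matrices, $\partial\lambda/\partial a_i$ is the squared overlap of two eigenvectors. Part (2) is therefore the polynomial version of an entrywise local law and of eigenvector delocalization.

\subsection{Quick overview of the proof}

Both formulas in \eqref{eq:conv} are values of the single polynomial
\begin{equation}\label{eq:Phi}
\Phi(x;y)=\frac1{d!}\sum_{\pi\in S_d}\prod_{i=1}^d(x_i-y_{\pi(i)}).
\end{equation}
Grace's theorem says that $\Phi\ne0$ when a line separates the $x_i$ from the $y_j$. If all $y_j$ equal some $\xi$, then $\partial_{x_i}\log\Phi=1/(x_i-\xi)$. We show that this remains almost true for general $y$, with $\xi$ a complex weighted average of the $y_j$.

Three facts go into this. Laguerre's argument on polar derivatives shows that $\xi$ lies on the correct side of the line. Symmetry and multi-affinity give an exact expression for the error in terms of the Hessian of $\log\Phi$. Finally, the Schwarz--Pick lemma in the polydisc bounds the sum of a \emph{whole row} of that Hessian by a single first derivative, and this gains the factor $1/d$.

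\subsection{Relation to the \texorpdfstring{$S$}{S}-transform}

The same estimate covers $\boxtimes_d$, where the constants do not depend on the polynomials at all. Put $M_p(z)=zG_p(z)$.

\begin{theorem}\label{thm:mult}
Let $p,q\in\pols_d(\R_{>0})$ and $h=p\boxtimes_dq$, and define
\[
\Omega_1(z):=\frac{z\,[p\boxtimes_dq'](z)}{zh'(z)-dh(z)},\qquad\Omega_2(z):=\frac{zh'(z)}{[p\boxtimes_dq'](z)}.
\]
Let $\varphi=\arg z\in(0,\pi]$ and $\sigma=\sin\min\{\varphi,\pi/2\}$. Then $\Omega_j(z)\in\C\setminus\{0\}$, $\arg\Omega_j(z)\in[\varphi,\pi]$, and
\begin{equation}\label{eq:prod}
\Omega_1(z)\Omega_2(z)=\frac{zM_h(z)}{M_h(z)-1},
\end{equation}
\begin{equation}\label{eq:multerr}
|M_h(z)-M_p(\Omega_1(z))|\le\frac2{d\sigma^2},\qquad|M_h(z)-M_q(\Omega_2(z))|\le\frac2{d\sigma^2}.
\end{equation}
If $\meas{p_d}\weak\mu\ne\delta_0$ and $\meas{q_d}\weak\nu\ne\delta_0$, then the functions $\Omega_j$ converge locally uniformly on $\C\setminus\R_{\ge0}$ to the subordination functions of $\mu\boxtimes\nu$.
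\end{theorem}

In \cite{AFPU}, multiplicativity is exact for a finite $S$-transform defined on the coefficients. Equation \eqref{eq:prod} is a counterpart on the side of the roots. It shows that Voiculescu's own $S$-transform is multiplicative under $\boxtimes_d$, up to a shift of its argument by $2/d$ (Corollary \ref{cor:S}).

\subsection{Earlier work}

The closest results concern the random matrix $A+UBU^*$ with resolvent $G$. Pastur and Vasilchuk \cite{PV} and Kargin \cite{Kar} use the function $z-\mathbb E\operatorname{tr}(UBU^*G)/\mathbb E\operatorname{tr}G$, and our $\omega_1$ is modelled on it. In that setting the inequality $\im\omega\ge\im z$ is obtained only up to an error, and local laws such as that of Bao, Erd\H{o}s and Schnelli \cite{BES17} stop short of the spacing scale by a small factor. The continuity argument in Section \ref{sec:limit} is the standard one from this literature.

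For polynomials, Garza-Vargas, Srivastava and Stier \cite{GSS} use the doubly stochastic Jacobian of the root map to prove information inequalities. Arizmendi, Perales and Vazquez-Becerra \cite{APV} use the \emph{limiting} subordination functions to describe $1/d$ corrections. The weak convergence of $\boxplus_d$ and $\boxtimes_d$ is known \cite{AFPU,Fuj}, and we use it.

The present paper does not settle the major conjectures of the subject. In particular, it proves neither the majorization conjecture of Leake and Ryder \cite{LR} nor the positivity of $\beta$-addition \cite{GM}. The comparison with free subordination at the spacing scale is proved only on regular intervals.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:grace} contains the quantitative Grace theorem. Theorems \ref{thm:exact} and \ref{thm:equations} are proved in Section \ref{sec:finite}, Theorem \ref{thm:limit} in Section \ref{sec:limit}, and Theorem \ref{thm:mult} in Section \ref{sec:mult}. Section \ref{sec:examples} gives examples and applications.

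\section{Preliminaries}\label{sec:prelim}

\subsection{Measures}

We write $\MM(K)$ for the probability measures supported in $K$, and $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$. Recall that $\im F_\mu(z)\ge\im z$ on $\C^+$.

We use the following case of Nevanlinna's representation. If a real rational function $f$ is finite at infinity and $\im f\le0$ on $\C^+$, then
\begin{equation}\label{eq:nev}
f(z)=c+\sum_{l=1}^r\frac{\tau_l}{z-t_l},\qquad c,t_l\in\R,\quad\tau_l>0.
\end{equation}
In this case $z-f(z)=F_\rho(z)$ for a probability measure $\rho$ with $r+1$ atoms.

\subsection{Polynomials}

Throughout, $d\ge2$. The set $\pols_d(K)$ consists of the monic polynomials of degree $d$ with all roots in $K$. The empirical root distribution of $p$ is $\meas p$, and its variance is $\Var(p)$. Thus $G_p=G_{\meas p}$.

We need the Grace--Walsh--Szeg\H{o} theorem in the following form, see \cite[Chapter 3]{RS}.

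\begin{theorem}\label{thm:GWS}
Let $\Psi(x_1,\dots,x_d)$ be symmetric and affine in each variable, and let $H$ be an open half-plane. If $\Psi(t,\dots,t)\ne0$ for all $t\in H$, then $\Psi$ has no zero in $H^d$.
\end{theorem}

\subsection{Free probability}

The functions in \eqref{eq:free} exist for all $\mu,\nu\in\MM(\R)$, and they satisfy $\omega_j^{\mu,\nu}(iy)/iy\to1$ as $y\to\infty$ \cite{Bia,BB}. For fixed $z\in\C^+$, the system
\begin{equation}\label{eq:system}
F_\mu(w_1)=F_\nu(w_2)=w_1+w_2-z
\end{equation}
has only one solution in $(\C^+)^2$. Indeed, put $f_\mu(w)=z+F_\mu(w)-w$. Then $w_2=f_\mu(w_1)$ and $w_1$ is a fixed point of $f_\nu\circ f_\mu$. This is a self-map of $\C^+$ other than the identity, so it has at most one fixed point.

For $\mu\in\MM(\R_{\ge0})\setminus\{\delta_0\}$, the function $M_\mu(z)=zG_\mu(z)$ is strictly decreasing on $(-\infty,0)$. Biane's multiplicative theorem \cite{Bia}, written in the variable $1/z$, gives analytic functions $\Omega_j^{\mu,\nu}$ on $\C\setminus\R_{\ge0}$ which are negative on the negative axis and satisfy
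\[
M_{\mu\boxtimes\nu}=M_\mu\circ\Omega_1^{\mu,\nu}=M_\nu\circ\Omega_2^{\mu,\nu}.
\]

\subsection{Finite free probability}

The operations \eqref{eq:conv} extend bilinearly to polynomials of degree at most $d$, and $\boxplus_d$ commutes with differentiation in either argument. The class $\pols_d(\R)$ is closed under $\boxplus_d$, and $\pols_d(\R_{>0})$ is closed under $\boxtimes_d$ \cite{MSS}. Since
\[
q'=-\sum_j\partial_{b_j}q\qquad\text{and}\qquad q^\flat=-\sum_jb_j\partial_{b_j}q,
\]
convolving $p$ with $q'$ or with $q^\flat$ amounts to applying these vector fields to the convolution of $p$ and $q$.

If $\meas{p_d}\weak\mu$ and $\meas{q_d}\weak\nu$, then $\meas{p_d\boxplus_dq_d}\weak\mu\boxplus\nu$ \cite{Fuj}. If the roots are nonnegative, then also $\meas{p_d\boxtimes_dq_d}\weak\mu\boxtimes\nu$ \cite[Section 10.1]{AFPU}. No compactness is needed for either statement.

\section{A quantitative form of Grace's theorem}\label{sec:grace}

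Let $\Phi$ be as in \eqref{eq:Phi}. At a point where $\Phi\ne0$ we put
\[
u_i=\partial_{x_i}\log\Phi,\qquad u_{ij}=\partial_{x_i}\partial_{x_j}\log\Phi,\qquad v_j=-\partial_{y_j}\log\Phi,\qquad s=\sum_iu_i.
\]
The polynomial $\Phi$ is invariant under a common translation of all its variables, and it is homogeneous of degree $d$. Hence $\sum_jv_j=s$ and $\sum_ix_iu_i-\sum_jy_jv_j=d$. When $s\ne0$ we define
\begin{equation}\label{eq:centres}
\zeta=\frac1s\sum_ix_iu_i,\qquad\xi=\frac1s\sum_jy_jv_j,\qquad\text{so that}\qquad\zeta-\xi=\frac ds.
\end{equation}

\begin{proposition}\label{prop:grace}
Let $H=c+e^{i\theta}\C^+$ be an open half-plane, and let $x\in H^d$ and $y\in(\C\setminus H)^d$. Then the following hold.
\begin{enumerate}
\item $\Phi(x;y)\ne0$ and $\im(e^{i\theta}u_i)<0$ for all $i$. In particular $s\neq0$.
\item $\xi\notin H$.
\item For every $i$,
\[
\sum_{j=1}^d|u_{ij}|\operatorname{dist}(x_j,\partial H)\le|\im(e^{i\theta}u_i)|.
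\]
\item For every $i$,
\[
u_i(x_i-\xi)=1-\eps_i,\qquad\text{where}\qquad\eps_i=\frac1s\sum_{j=1}^d(x_i-x_j)u_{ij}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
After an affine change of all the variables we may assume that $H=\C^+$. Let $Q(t)=\prod_j(t-y_j)=\Phi(t,\dots,t;y)$.

(1) By the Gauss--Lucas theorem, neither $Q$ nor $Q'$ vanishes in $H$. The polynomial $\partial_{x_i}\Phi$ is symmetric and multi-affine in the other $x$-variables, and its diagonal is $Q'/d$. By Theorem \ref{thm:GWS}, neither $\Phi$ nor $\partial_{x_i}\Phi$ vanishes on $H^d$. So, as a function of $x_i$, the polynomial $\Phi$ is affine and nonconstant, and its zero $w_i$ lies outside $H$. Thus $u_i=1/(x_i-w_i)$ has negative imaginary part.

(2) Fix $w\in H$ and put
\[
\Psi(x)=-\sum_j(w-y_j)\,\partial_{y_j}\Phi(x;y)=\Phi(x;y)\,s\,(w-\xi).
\]
This polynomial is symmetric and multi-affine in $x$, and its diagonal is
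\[
\Psi(t,\dots,t)=Q(t)\sum_j\frac{w-y_j}{t-y_j}.
\]
If $t=w$, the sum equals $d$. If $t\in H\setminus\{w\}$, the M\"obius map $y\mapsto(w-y)/(t-y)$ sends $\C\setminus H$ into a closed disc that does not contain $0$. By convexity the sum is again nonzero. Theorem \ref{thm:GWS} gives $\Psi(x)\ne0$, so $\xi\ne w$.

(3) By (1), $u_i$ is a holomorphic map from $H^d$ to the lower half-plane. Choose unimodular numbers $c_j$ with $c_ju_{ij}=|u_{ij}|$ at the point $x$. Let $\phi_j$ be the automorphism of $\C^+$ which sends $\sqrt{-1}$ to $x_j$ and has derivative $c_j\im x_j$ there. The Schwarz--Pick lemma for $u_i(\phi_1(t),\dots,\phi_d(t))$ at $t=\sqrt{-1}$ is the claimed inequality. This is the classical Schwarz lemma in the polydisc, see \cite{Kne}.

(4) For $i\ne j$ write $\Phi=A+B(x_i+x_j)+Cx_ix_j$, where $A,B,C$ do not depend on $x_i,x_j$. Then $\partial_{x_i}\Phi-\partial_{x_j}\Phi=-(x_i-x_j)\partial_{x_i}\partial_{x_j}\Phi$. Dividing by $\Phi$, we get
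\[
u_i-u_j=-(x_i-x_j)(u_iu_j+u_{ij}),
\]
and this is trivially true for $i=j$ as well. Summing over $j$ gives
\[
du_i-s=-u_is(x_i-\zeta)-\sum_j(x_i-x_j)u_{ij}.
\]
By \eqref{eq:centres} we have $d+s(x_i-\zeta)=s(x_i-\xi)$, and the claim follows.
\end{proof}

\begin{remark}\label{rem:swap}
Since $\Phi(y;x)=(-1)^d\Phi(x;y)$, the two sets of variables can be interchanged. Suppose that an open half-plane $H'$ contains all the $y_j$ and none of the $x_i$. Then $\zeta\notin H'$ and $v_j(\zeta-y_j)=1-\eps_j'$, where $\eps_j'$ is given by the corresponding formula in the $y$-variables.
\end{remark}

As $u_{ij}=u_{ji}$, part (4) and the triangle inequality give, for every $w\in\C$,
\begin{equation}\label{eq:l1}
\sum_i|\eps_i|\le\frac2{|s|}\sum_{i,j}|x_i-w|\,|u_{ij}|.
\end{equation}
We will take $w=\xi$ for $\boxplus_d$, and $w=0$ for $\boxtimes_d$.

\section{Finite subordination functions}\label{sec:finite}

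Let $p,q\in\pols_d(\R)$, $h=p\boxplus_dq$ and $z\in\C^+$. We apply Proposition \ref{prop:grace} with
\[
x_i=z-a_i,\qquad y_j=b_j,\qquad H=\C^+.
\]
Then $\Phi=h(z)$, $u_i=-\partial_{a_i}\log h$, $v_j=-\partial_{b_j}\log h$ and $s=dG_h(z)$. Also
\[
\xi=\frac{p\boxplus_dq^\flat}{h'}=z-\omega_1,\qquad\zeta=z-\frac{p^\flat\boxplus_dq}{h'}=\omega_2,\qquad x_i-\xi=\omega_1-a_i.
\]

As a function of $z$, each $u_i$ is real and rational. It has negative imaginary part on $\C^+$ and behaves like $1/z$ at infinity. By \eqref{eq:nev}, it is the Cauchy transform of a probability measure $\kappa_i$ on the roots of $h$, as stated in the introduction. Note that $\frac1d\sum_i\kappa_i=\meas h$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The function $\xi(z)$ is real and rational, it is finite at infinity, and it has at most $d-1$ poles. By Proposition \ref{prop:grace} (2), $\im\xi\le0$ on $\C^+$. Hence \eqref{eq:nev} gives $\omega_1=z-\xi=F_{\rho_1}$, where $\rho_1$ has at most $d$ atoms. Interchanging $p$ and $q$ gives the statement for $\omega_2$. Finally, by \eqref{eq:centres},
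\[
\omega_1+\omega_2=z+\zeta-\xi=z+\frac ds=z+F_h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
The numbers $\eps_i$ are those of Proposition \ref{prop:grace} (4). Every $x_j$ is at distance $\eta$ from $\partial H$, so part (3) of that proposition reads
\begin{equation}\label{eq:row}
\sum_j|u_{ij}|\le\frac{|\im u_i|}\eta.
\end{equation}
Averaging the definition of $\eps_i$ over $i$ gives
\begin{equation}\label{eq:defect}
G_p(\omega_1)-G_h=\frac1d\sum_i\frac{\eps_i}{\omega_1-a_i}.
\end{equation}
The right-hand side is at most $\frac1d\sum_i|\eps_i|/\im\omega_1$ in absolute value, so it suffices to bound the $\eps_i$.

(1) We use \eqref{eq:l1} with $w=\xi$, then \eqref{eq:row}, and then $|s|\eta=N$. This gives
\[
\sum_i|\eps_i|\le\frac2N\sum_i|x_i-\xi|\,|u_i|=\frac2N\sum_i|1-\eps_i|\le\frac2N\Bigl(d+\sum_i|\eps_i|\Bigr).
\]
Rearranging proves the claim.

(2) Here $|x_i-x_j|\le D$, so \eqref{eq:row} gives $|\eps_i|\le D|\im u_i|/N$. The numbers $\im u_i$ all have the same sign. Therefore the average of $|\im u_i|$ is $|\im G_h|\le|G_h|$, and $\frac1d\sum_i|\eps_i|\le D/(d\eta)$.
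\end{proof}

\begin{remark}
Equation \eqref{eq:sum} says that $\meas h$ is the Boolean convolution of $\rho_1$ and $\rho_2$. Thus Lenczewski's decomposition of the free convolution \cite{Len} holds exactly at finite $d$.

The construction also extends to $h=p_1\boxplus_d\dots\boxplus_dp_m$. Let $\omega_k$ be the function attached to $p_k$ when it is convolved with the remaining summands, and put $A_k=\omega_k-F_h$. By \eqref{eq:sum}, $A_kh'$ is obtained from $h$ by replacing $p_k$ with $p_k^\flat$. Euler's identity for the homogeneous polynomial $h$ gives $\sum_kA_k=z-F_h$. Hence $\sum_k\omega_k=z+(m-1)F_h$.
\end{remark}

\section{Finite subordination tends to free subordination}\label{sec:limit}

In this section $h_d=p_d\boxplus_dq_d$. We drop the superscript $(d)$ from the roots and from the kernel.

\subsection{Arbitrary measures}

\begin{proof}[Proof of Theorem \ref{thm:limit} (1)]
Fix $z\in\C^+$. We know that $G_{h_d}(z)\to G_{\mu\boxplus\nu}(z)\ne0$, so $N\ge cd$ for some $c>0$ and all large $d$. Since $\im\omega_1^{(d)}(z)\ge\eta$, Theorem \ref{thm:equations} (1) gives
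\[
G_{p_d}(\omega_1^{(d)}(z))\to G_{\mu\boxplus\nu}(z).
\]
By tightness, $G_{p_d}(w)\to0$ uniformly in $d$ as $w\to\infty$ with $\im w\ge\eta$. So the sequence $\omega_1^{(d)}(z)$ is bounded, and the same is true of $\omega_2^{(d)}(z)$.

By \eqref{eq:sum}, every limit point of the pair solves \eqref{eq:system}. The solution is unique, so $\omega_j^{(d)}(z)\to\omega_j^{\mu,\nu}(z)$. The convergence is locally uniform because self-maps of $\C^+$ form a normal family.

Now let $i=i_d$ with $a_i\to a$, and fix $R>0$ so large that $|a_i|\le R$ for all $d$. We split the sum defining $\eps_i$ according to the size of $a_j$. By \eqref{eq:row} and $|u_i|\le1/\eta$,
\[
\sum_{|a_j|\le R}|a_i-a_j|\,|u_{ij}|\le\frac{2R}{\eta^2}.
\]
For the other indices we use $|a_i-a_j|\le|\omega_1-a_i|+|\omega_1-a_j|$, together with the bound $|u_{ij}|\le|u_j|/\eta$ from \eqref{eq:row}. This gives
\[
\sum_{|a_j|>R}|a_i-a_j|\,|u_{ij}|\le\frac{|\omega_1-a_i|}{\eta^2}+\frac1\eta\sum_{|a_j|>R}|1-\eps_j|.
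\]
Theorem \ref{thm:equations} (1) shows that $\sum_j|\eps_j|$ stays bounded. Dividing by $|s|=N/\eta$, we obtain
\[
\limsup_{d\to\infty}|\eps_i|\le c^{-1}\mu(\{|t|\ge R\}).
\]
Letting $R\to\infty$ shows that $\eps_i\to0$. Hence $G_{\kappa_i}(z)\to1/(\omega_1^{\mu,\nu}(z)-a)=G_{k_a}(z)$ for all $z\in\C^+$, which means that $\kappa_i\weak k_a$.
\end{proof}

\subsection{The local law}

\begin{proof}[Proof of Theorem \ref{thm:limit} (2)]
Let $K=I+i[0,1]$. We write $\omega$, $\omega^{(d)}$ and $\widehat\omega$ for the three pairs of subordination functions, where $\omega=\omega^{\mu,\nu}$. For $w\in(\C^+)^2$ put
\[
\Lambda_d(w;z)=\bigl(F_{p_d}(w_1)-w_1-w_2+z,\ F_{q_d}(w_2)-w_1-w_2+z\bigr),
\]
and define $\Lambda$ in the same way from $\mu$ and $\nu$. Then $\Lambda_d\to\Lambda$ locally uniformly, together with all derivatives.

By regularity, the Jacobian of $\Lambda(\cdot\,;z)$ at $\omega(z)$ is invertible for all $z$ in the compact set $K$. Hence there are $\delta,c>0$ with two properties. First, the closed balls $B_z$ of radius $\delta$ around $\omega(z)$, for $z\in K$, lie in one compact subset of $(\C^+)^2$. Second, for all large $d$,
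\begin{equation}\label{eq:stable}
|\Lambda_d(w;z)-\Lambda_d(w';z)|\ge c|w-w'|\qquad\text{for all }z\in K\text{ and }w,w'\in B_z.
\end{equation}
Note that $\Lambda_d(\widehat\omega(z);z)=0$, and that $\Lambda_d(\omega(z);z)\to0$ uniformly on $K$.

Suppose that $\omega^{(d)}(z)\in B_z$. Then $\im\omega_1^{(d)}$ and $|G_{p_d}(\omega_1^{(d)})|$ are bounded below, and likewise for $q_d$ and $\omega_2^{(d)}$. If $d\eta$ exceeds a suitable constant, Theorem \ref{thm:equations} (2) and the exact relation \eqref{eq:sum} give
\begin{equation}\label{eq:residual}
|\Lambda_d(\omega^{(d)}(z);z)|\le\frac{C_1}{d\eta}.
\end{equation}
By \eqref{eq:stable}, $|\omega^{(d)}(z)-\omega(z)|\le C_1/(cd\eta)+o(1)$. This is at most $\delta/2$ when $d$ is large and $d\eta\ge C_2$, for a suitable constant $C_2$. In the same way, $\widehat\omega(z)\in B_z$ implies that $|\widehat\omega(z)-\omega(z)|\le\delta/2$.

On $I+i$, both $\omega^{(d)}$ and $\widehat\omega$ converge uniformly to $\omega$. For $\omega^{(d)}$ this is part (1), and the argument there applies equally to $\widehat\omega$. Both pairs are continuous in $z$. So, as $z$ descends along a vertical segment from $\eta=1$ to $\eta=C_2/d$, neither pair can leave $B_z$. Now \eqref{eq:stable} and \eqref{eq:residual} give
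\[
|\omega^{(d)}(z)-\widehat\omega(z)|\le\frac{C_1}{cd\eta}.
\]

In this range of $z$, the function $F_{h_d}$ is bounded by \eqref{eq:sum}. Theorem \ref{thm:equations} (2) therefore gives $|\eps_i|\le C_3|u_i|/(d\eta)$. Combining this with $|u_i|\im\omega_1^{(d)}\le1+|\eps_i|$, and increasing $C_2$ if necessary, we find that $|u_i|\le C_4$. Thus $|\eps_i|\le C_3C_4/(d\eta)$, and the estimate for $G_{\kappa_i}=u_i$ follows.

Finally, take $\lambda\in I$ and $\eta=C_2/d$. Then $\kappa_i(\{\lambda\})\le\eta\,|G_{\kappa_i}(\lambda+i\eta)|\le C_2C_4/d$.
\end{proof}

\section{Multiplicative case}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We take $x_i=z/a_i$ and $y_j=b_j$, so that $h(z)=a_1\cdots a_d\,\Phi(x;y)$. The $x_i$ lie on the ray of argument $\varphi$, and the $y_j$ on the ray of argument $0$. We have
\[
s=\sum_jv_j=\frac{p\boxtimes_dq'}h,\qquad\sum_ix_iu_i=dM_h,\qquad\sum_jy_jv_j=d(M_h-1).
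\]
The roots of $h$ are positive, so $M_h(z)\notin\{0,1\}$. By Proposition \ref{prop:grace} (1), $s\ne0$. Hence $\xi$ and $\zeta$ are finite and nonzero, and
\[
\Omega_1=z/\xi,\qquad\Omega_2=\zeta.
\]
This proves \eqref{eq:prod}.

For $0\le\theta<\varphi$, the half-plane $e^{i\theta}\C^+$ contains the $x_i$ and none of the $y_j$, so it does not contain $\xi$. Therefore $\arg\xi\in[\varphi-\pi,0]$. For $0<\theta\le\varphi$, the half-plane $-e^{i\theta}\C^+$ contains the $y_j$ and none of the $x_i$. By Remark \ref{rem:swap} it does not contain $\zeta$, so $\arg\zeta\in[\varphi,\pi]$. Thus $\arg\Omega_j\in[\varphi,\pi]$.

Next let $\theta'=\min\{\varphi,\pi/2\}$, $\theta=\varphi-\theta'$ and $H=e^{i\theta}\C^+$. Then $\operatorname{dist}(x_j,\partial H)=\sigma|x_j|$. By \eqref{eq:l1} with $w=0$, and by Proposition \ref{prop:grace} (1) and (3),
\[
\sum_i|\eps_i|\le\frac2{\sigma|s|}\sum_i|\im(e^{i\theta}u_i)|=\frac{2\,|\im(e^{i\theta}s)|}{\sigma|s|}\le\frac2\sigma.
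\]
The same argument in the $y$-variables, with $H'=-e^{i\theta'}\C^+$, gives $\sum_j|\eps_j'|\le2/\sigma$.

Proposition \ref{prop:grace} (4) and Remark \ref{rem:swap} can be written as
\[
x_iu_i=(1-\eps_i)\frac{\Omega_1}{\Omega_1-a_i},\qquad y_jv_j=(1-\eps_j')\frac{b_j}{\Omega_2-b_j}.
\]
Averaging these, we obtain
\[
M_p(\Omega_1)-M_h=\frac1d\sum_i\frac{\eps_i\,\Omega_1}{\Omega_1-a_i},\qquad M_q(\Omega_2)-M_h=\frac1d\sum_j\frac{\eps_j'\,b_j}{\Omega_2-b_j}.
\]
If $\arg w\in[\varphi,\pi]$ and $t>0$, then $|w-t|\ge\sigma\max\{|w|,t\}$. This proves \eqref{eq:multerr}.

For the last statement, fix $z<0$. Then $\Omega_1^{(d)}(z)<0$, and by \eqref{eq:multerr},
\[
M_{p_d}(\Omega_1^{(d)}(z))\to M_{\mu\boxtimes\nu}(z)=M_\mu(\Omega_1^{\mu,\nu}(z)).
\]
On the negative axis, the decreasing functions $M_{p_d}$ converge pointwise to the strictly decreasing function $M_\mu$. Hence $\Omega_1^{(d)}(z)\to\Omega_1^{\mu,\nu}(z)$. The $\Omega_1^{(d)}$ are real rational functions which map $\C\setminus\R_{\ge0}$ into itself, so they form a normal family there. Vitali's theorem gives locally uniform convergence. The proof for $\Omega_2$ is the same.
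\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Hermite polynomials}

\begin{example}
Let $q$ be the centred Hermite polynomial of degree $d$ with $\Var(q)=t$. Its differential equation is $q^\flat=\frac t{d-1}q''$. So for every $p\in\pols_d(\R)$, with $h=p\boxplus_dq$,
\[
\omega_1(z)=z-\frac{t\,h''(z)}{(d-1)h'(z)}.
\]
For free convolution with a semicircular law, the subordination function is $z-tG(z)$, where $G$ is the Cauchy transform of the sum. The finite formula is identical, with the critical points of $h$ in place of its roots.
\end{example}

\subsection{The remainder in the Marcus--Spielman--Srivastava inequality}

Put $X_{ij}=-\partial_{a_i}\partial_{a_j}\log h$. We insert the formula for $\eps_i$ into \eqref{eq:defect} and pair the terms $(i,j)$ and $(j,i)$. This gives an identity of rational functions:
\begin{equation}\label{eq:remainder}
G_p(\omega_1)-G_h=\frac1{d^2G_h}\sum_{i<j}\frac{(a_i-a_j)^2\,X_{ij}}{(\omega_1-a_i)(\omega_1-a_j)}.
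\end{equation}
At a real $z$ with $h(z)\ne0$ we have $X_{ij}\ge0$. Indeed, $x_j\mapsto u_i$ is then a real rational function with nonpositive imaginary part on $\C^+$, so it is nonincreasing.

For $g>0$ let $K_p(g)$ be the largest real solution of $G_p=g$. Let $z$ be larger than all roots of $h$, and put $g=G_h(z)$. If $\omega_1(z)>\max_ia_i$, then \eqref{eq:remainder} is nonnegative, and so $\omega_1(z)\le K_p(g)$. Otherwise this inequality is trivial. Adding the corresponding inequality for $q$ and using \eqref{eq:sum}, we obtain
\[
K_{p\boxplus_dq}(g)\le K_p(g)+K_q(g)-\frac1g.
\]
This is the inequality of \cite{MSS}. Formula \eqref{eq:remainder} identifies its remainder and continues it to complex $z$.

\begin{example}\label{ex:sharp}
In the notation of the proof of Proposition \ref{prop:grace} (4), $h^2X_{ij}=B^2-AC$. As $z\to\infty$, the coefficients $C$, $-B$ and $A$ are $z^{d-2}$ times $1+o(1)$, $\widetilde{\mathsf e}_1+o(1)$ and $\widetilde{\mathsf e}_2+o(1)$, where $\widetilde{\mathsf e}_k$ is the normalized $k$-th elementary symmetric function of the $b_j$. Since $\widetilde{\mathsf e}_1^{\,2}-\widetilde{\mathsf e}_2=\Var(q)/(d-1)$, equation \eqref{eq:remainder} gives
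\[
G_p(\omega_1(z))-G_h(z)=\frac{\Var(p)\Var(q)}{(d-1)\,z^5}+O(z^{-6}).
\]
So the error vanishes identically only in the trivial cases, and its order $1/d$ cannot be improved.
\end{example}

\subsection{Outliers}

The following is a polynomial counterpart of the description of outliers and their eigenvectors in \cite{BBCF}.

\begin{corollary}
In the setting of Theorem \ref{thm:limit} (1), suppose that $a_{i_d}^{(d)}\to a$. Suppose also that $\omega_1^{\mu,\nu}$ extends analytically, with real values, to an interval around $\lambda\in\R$, and that $\omega_1^{\mu,\nu}(\lambda)=a$. Then $p_d\boxplus_dq_d$ has a root converging to $\lambda$, and for all small $r>0$,
\[
\kappa_{i_d}^{(d)}\bigl((\lambda-r,\lambda+r)\bigr)\to\frac1{(\omega_1^{\mu,\nu})'(\lambda)}.
\]
\end{corollary}

\begin{proof}
We have $(\omega_1^{\mu,\nu})'(\lambda)\ge1$. So $1/(\omega_1^{\mu,\nu}-a)$ has a simple pole at $\lambda$, and it is real and analytic elsewhere near $\lambda$. Thus $\lambda$ is an isolated atom of $k_a$, with the stated mass. The measures $\kappa_{i_d}^{(d)}$ are supported on the roots of $p_d\boxplus_dq_d$ and converge weakly to $k_a$.
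\end{proof}

\subsection{The discriminant under dilation}

The next statement relies on the exactness of Theorem \ref{thm:exact}.

\begin{corollary}
Let $p,q\in\pols_d(\R)$. For $t>0$ let $q_t$ have roots $tb_j$, and put $h_t=p\boxplus_dq_t$. Then $\Disc(h_t)$ is nondecreasing in $t$, and $t^{-d(d-1)}\Disc(h_t)$ is nonincreasing.
\end{corollary}

\begin{proof}
Since $\Disc(h_t)$ is a polynomial in $t$, it suffices to consider those $t$ for which $h_t$ has simple roots. Let $c_1,\dots,c_{d-1}$ be its critical points. At $c_l$, let $\tau_l$ be the residue of $z-\omega_1=-t\,\partial_th_t/h_t'$, and let $\gamma_l=-dh_t(c_l)/h_t''(c_l)>0$ be the residue of $z-F_{h_t}$. Theorem \ref{thm:exact} gives $0\le\tau_l\le\gamma_l$.

Up to a constant factor, $\Disc(h_t)=\prod_l|h_t(c_l)|$. As $h_t'(c_l)=0$, we get
\[
t\,\partial_t\log\Disc(h_t)=\sum_l\frac{t\,\partial_th_t(c_l)}{h_t(c_l)}=d\sum_l\frac{\tau_l}{\gamma_l}\in[0,d(d-1)].\qedhere
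\]
\end{proof}

\subsection{Voiculescu's \texorpdfstring{$S$}{S}-transform at finite degree}

For $p\in\pols_d(\R_{>0})$ and $0<t<1$ put
\[
r_p(t)=\frac t{1-t}\,S_{\meas p}(-t).
\]
By the definition of the $S$-transform, $-1/r_p(t)$ is the negative solution of $M_p=1-t$. In particular $r_p$ is increasing.

\begin{corollary}\label{cor:S}
Let $p,q\in\pols_d(\R_{>0})$ and $h=p\boxtimes_dq$. For $2/d<t<1-2/d$,
\[
r_p\bigl(t-\tfrac2d\bigr)\,r_q\bigl(t-\tfrac2d\bigr)\le\frac t{1-t}\,r_h(t)\le r_p\bigl(t+\tfrac2d\bigr)\,r_q\bigl(t+\tfrac2d\bigr).
\]
\end{corollary}

\begin{proof}
Take $z=-1/r_h(t)$, so that $\sigma=1$. By \eqref{eq:multerr}, $\Omega_1(z)=-1/r_p(t_1)$ and $\Omega_2(z)=-1/r_q(t_2)$ for some $t_1,t_2$ within $2/d$ of $t$. Equation \eqref{eq:prod} then reads $r_p(t_1)r_q(t_2)=\frac t{1-t}r_h(t)$.
\end{proof}

Without the shifts, these two inequalities would say that $S_{\meas h}=S_{\meas p}S_{\meas q}$.

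\begin{thebibliography}{BBCF17}

\bibitem[AFPU24]{AFPU} O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, \emph{$S$-transform in finite free probability}, arXiv preprint (2024).

\bibitem[AGP23]{AGP} O. Arizmendi, J. Garza-Vargas and D. Perales, \emph{Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[AP18]{AP} O. Arizmendi and D. Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A 155 (2018).

\bibitem[APV25]{APV} O. Arizmendi, D. Perales and J. Vazquez-Becerra, \emph{Finite free convolution: infinitesimal distributions}, arXiv:2505.01705.

\bibitem[BES16]{BES16} Z. Bao, L. Erd\H{o}s and K. Schnelli, \emph{Local stability of the free additive convolution}, J. Funct. Anal. 271 (2016).

\bibitem[BES17]{BES17} Z. Bao, L. Erd\H{o}s and K. Schnelli, \emph{Local law of addition of random matrices on optimal scale}, Comm. Math. Phys. 349 (2017).

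\bibitem[BB07]{BB} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. 101 (2007).

\bibitem[BBCF17]{BBCF} S. T. Belinschi, H. Bercovici, M. Capitaine and M. F\'evrier, \emph{Outliers in the spectrum of large deformed unitarily invariant models}, Ann. Probab. 45 (2017).

\bibitem[Bia98]{Bia} P. Biane, \emph{Processes with free increments}, Math. Z. 227 (1998).

\bibitem[Fuj25]{Fuj} K. Fujie, \emph{Regularity and convergence properties of finite free convolutions}, arXiv preprint (2025).

\bibitem[GSS26]{GSS} J. Garza-Vargas, N. Srivastava and Z. Stier, \emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem[GM20]{GM} V. Gorin and A. W. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020).

\bibitem[Kar15]{Kar} V. Kargin, \emph{Subordination for the sum of two random matrices}, Ann. Probab. 43 (2015).

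\bibitem[Kne07]{Kne} G. Knese, \emph{A Schwarz lemma on the polydisk}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[LR18]{LR} J. Leake and N. Ryder, \emph{On the further structure of the finite free convolutions}, arXiv preprint (2018).

\bibitem[Len07]{Len} R. Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. 246 (2007).

\bibitem[Mar21]{Mar} A. W. Marcus, \emph{Polynomial convolutions and (finite) free probability}, arXiv:2108.07054.

\bibitem[MSS22]{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields 182 (2022).

\bibitem[PV00]{PV} L. Pastur and V. Vasilchuk, \emph{On the law of addition of random matrices}, Comm. Math. Phys. 214 (2000).

\bibitem[RS02]{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem[Voi93]{Voi} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. 155 (1993).

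\end{thebibliography}

\end{document}
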